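\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Proof}{\noindent{\bf Proof.}\ }
\newcommand{\QED}{\hfill{\bf QED}\medskip}

\title{\bf A short proof of the symplectic criterion\\ for torus bundles over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Walczak, a torus bundle over a closed oriented surface
of genus $g>1$ has a symplectic total space exactly when its fiber is
nonzero in real homology. We give a short proof which treats all
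bundles at once. Shrinking the fibers shows that a null--homologous
fiber forces the canonical class to be torsion. A Borsuk--Ulam argument
on a three--dimensional moduli space then contradicts Taubes'
nonvanishing theorem.

\smallskip

\noindent{\bf AMS classification (2020):} 57K43, 57K41, 53D05
\end{abstract}

\tableofcontents

\section{Introduction}

Surface bundles over surfaces are among the few families of
4--manifolds whose symplectic members are completely known. The basic
existence result goes back to \cite{Th}.

\begin{theorem}[Thurston]\label{thurston}
An oriented surface bundle over a closed oriented surface, whose fiber
is closed and nonzero in the real homology of the total space, carries
a symplectic form which is nondegenerate on every fiber.
\end{theorem}

The hypothesis can fail only for torus fibers. Over the sphere, its
failure gives $b_2=0$, so there is no symplectic form. Over the torus
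the total space is symplectic even when it fails \cite{G}. For the
remaining bases $\Sigma_g$ the answer is due to Walczak \cite{W}, and
our purpose is to give a simpler proof of it.

\bigskip

\noindent{\bf Theorem \ref{main}} {\it Let $\pi:E\to\Sigma_g$ be a
smooth $T^2$--bundle over a closed oriented surface of genus $g>1$.
Then $E$ admits a symplectic form if and only if $[T^2]\neq0$ in
$H_2(E,\R)$.}

\bigskip

The proof in \cite{W} sorts the bundles by monodromy and Euler class.
Those without a free circle action along the fibers are handled by a
spectral sequence. For the others it uses the Thurston norm, a result of
Etg\"u \cite{E}, and formulas of Baldridge \cite{Bal} and
Mrowka--Ozsv\'ath--Yu \cite{MOY}, which lead to sums of binomial
coefficients that have to be shown even.

The closest later work is by Bowden \cite{Bo}, who builds on
Friedl--Vidussi \cite{FV1}. For a symplectic circle bundle over a
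3--manifold with vanishing Thurston norm, he deduces from the adjunction
inequality that the canonical class is torsion. He then passes to a
cover with large $b_1$ and contradicts Taubes' theorems, using
Baldridge's formula and a vanishing theorem for three--dimensional
invariants. Symplectic circle bundles over arbitrary 3--manifolds were
determined in \cite{FV2}, with deep input from 3--manifold topology. To
obtain Theorem \ref{main} from either paper one must still reduce it to
circle bundles.

We keep Bowden's plan, a torsion canonical class followed by a large
cover, and carry out both steps directly in dimension four.

\begin{enumerate}
\item Shrink the fibers by a factor $\ep$. The curvature stays bounded
and the volume is $O(\ep^2)$, so the canonical class is represented by
forms of $L^2$--norm $O(\ep)$. If $[T^2]=0$, every class in $H^2(E,\R)$
has a representative whose $L^2$--norm stays bounded. Hence the
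canonical class is torsion.
\item A finite cover then has trivial canonical bundle and $b_+\geq4$.
Over a 3--sphere of perturbations, its Seiberg--Witten solutions form a
closed 3--manifold $M$. The invariant is, modulo 2, the degree of an odd
map $M\to S^3$. Quaternionic symmetry gives an odd map
$M\to\R^3\setminus\{0\}$, so this degree is even, whereas Taubes'
theorem says that it is odd.
\end{enumerate}

Beyond standard differential topology we use only the facts needed to
define the Seiberg--Witten invariant, Taubes' nonvanishing theorem, and
the reduction of a torus bundle to affine structure group. No
distinction of cases, adjunction inequality, three--dimensional theory
or formula for the invariants is needed.

Several of the ideas have earlier sources. Shrinking tori with bounded
curvature is the collapse of Cheeger--Gromov \cite{CG}. LeBrun
\cite{Le} combined collapse of elliptic surfaces with Witten's curvature
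estimate \cite{Wi} to compute Yamabe invariants, and bounding basic
classes by degenerating the metric goes back to Kronheimer--Mrowka
\cite{KM}. The parity statement in the second step is known. It is due
to Morgan--Szab\'o \cite{MS} for $b_1=0$ and to Bauer \cite{Bau} and Li
\cite{Li} in general, and Baraglia \cite{Bar} has determined all mod 2
invariants of spin structures. The last three papers work with the
stable cohomotopy refinement of the invariant. We take from \cite{Bar}
the idea of an antipodally symmetric sphere of perturbations, but we
prove what we need from scratch, on the moduli space itself. The
contribution of this paper is that short argument, together with the
observation that collapse replaces all analysis of the bundle.

Section \ref{sw} recalls the gauge theory and derives the curvature
estimate. Section \ref{spin} proves the parity statement. Section
\ref{torus} constructs the metrics and proves the theorem.

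\section{Seiberg--Witten invariants}\label{sw}

Throughout Sections \ref{sw} and \ref{spin}, $X$ is a closed, connected,
oriented Riemannian 4--manifold with $b_+>1$, Euler characteristic
$\chi$ and signature $\sigma$. We fix a $Spin^c$--structure $\xi$ with
spinor bundles $S^\pm$ and determinant line bundle $L$, and assume that
\begin{equation}\label{dim}
c_1(L)^2=2\chi+3\sigma .
\end{equation}

\subsection{The equations and Taubes' theorem}

Let $\Omega$ be the space of imaginary self--dual 2--forms. For
$\eta\in\Omega$, the Seiberg--Witten equations for a unitary connection
$A$ on $L$ and a section $\Phi$ of $S^+$ are
\begin{equation}\label{eq}
D_A\Phi=0,\qquad F_A^+-q(\Phi)=\eta .
\end{equation}
Here $q(\Phi)$ is the imaginary self--dual form which acts on $S^+$ as
$\Phi\otimes\Phi^*-\frac12|\Phi|^2$. It satisfies
$|q(\Phi)|^2=\frac18|\Phi|^4$. The gauge group $\mathcal G$ of maps
$u:X\to S^1$ acts by $u(A,\Phi)=(A-2u^{-1}du,u\Phi)$. A pair is {\it
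reducible} if $\Phi\equiv0$, and $\mathcal G$ acts freely on the other
pairs. Pairs, gauge transformations and perturbations are taken of
Sobolev class $L^2_4$, $L^2_5$ and $L^2_3$ respectively. Put
$$\mathcal Z=\{(A,\Phi)\mid D_A\Phi=0,\ \Phi\not\equiv0\}/\mathcal G,
\qquad \mu[A,\Phi]=F_A^+-q(\Phi).$$
The invariant is constructed from the following standard facts
(\cite{KM}; \cite[Chapters 4--6]{M}).

\begin{enumerate}
\item[(F1)] $\mathcal Z$ is a second countable Hilbert manifold, and
$\mu:\mathcal Z\to\Omega$ is a smooth Fredholm map. Its index is $0$,
by (\ref{dim}).
\item[(F2)] The gauge classes of solutions of (\ref{eq}), with $\eta$
ranging over a compact subset of $\Omega$, form a compact space.
\item[(F3)] If $\eta$ is a regular value of $\mu$ for which (\ref{eq})
has no reducible solution, then $\mu^{-1}(\eta)$ is finite, and its
cardinality is congruent modulo 2 to the invariant $SW(\xi)$. This
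invariant depends neither on $\eta$ nor on the metric.
\end{enumerate}

A symplectic form $\omega$ determines an orientation, a canonical line
bundle $K$, and a canonical $Spin^c$--structure $\xi_\omega$. The latter
has determinant $K^{-1}$ and satisfies (\ref{dim}).

\begin{theorem}[Taubes \cite{Ta}]\label{taubes}
If $(X,\omega)$ is a closed connected symplectic 4--manifold with
$b_+>1$, then $SW(\xi_\omega)=\pm1$.
\end{theorem}

\subsection{The curvature estimate}

We write $s$ for the scalar curvature and $\|\cdot\|$ for the
$L^2$--norm. The next lemma is a form of Witten's estimate \cite{Wi}.

\begin{lemma}\label{estimate}
Suppose that $c_1(L)^2=0$ and that $SW(\xi)$ is odd. Then, for every
metric on $X$ and every closed real 2--form $\beta$,
$$|c_1(L)\cdot[\beta]|\leq\frac1{4\pi}\,\|s\|\,\|\beta\| .$$
\end{lemma}

\Proof The equations with $\eta=0$ have a solution $(A,\Phi)$, possibly
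reducible, since otherwise (F3) would make $SW(\xi)$ even. The
Weitzenb\"ock formula
$D_A^*D_A=\nabla_A^*\nabla_A+\frac s4+\frac12F_A^+$ gives
$$0=\int_X\Big(|\nabla_A\Phi|^2+\frac s4|\Phi|^2+\frac14|\Phi|^4\Big).$$
By the Cauchy--Schwarz inequality $\int_X|\Phi|^4\leq\|s\|^2$, that is,
$\|F_A^+\|^2\leq\frac18\|s\|^2$. Since
$\|F_A^+\|^2-\|F_A^-\|^2=4\pi^2c_1(L)^2=0$, we get
$\|F_A\|\leq\frac12\|s\|$. Finally,
$c_1(L)\cdot[\beta]=\frac i{2\pi}\int_XF_A\wedge\beta$. \QED

\section{Spin structures}\label{spin}

This section gives a direct proof of the following parity theorem, whose
history was recalled in the introduction.

\begin{theorem}\label{even}
If $\xi$ satisfies {\rm(\ref{dim})}, $L$ is trivial and $b_+(X)\geq4$,
then $SW(\xi)$ is even.
\end{theorem}

\subsection{A Borsuk--Ulam lemma}

Let $\Pin=S^1\cup jS^1$, a subgroup of the unit quaternions in $\HH$.
The lemma below is a geometric form of the well--known fact that the
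generator of $H^1(B\Pin,\Z_2)$ has zero cube.

\begin{lemma}\label{bu}
Let $\Pin$ act smoothly and freely on a closed 4--manifold $P$, not
necessarily connected, and let $M=P/S^1$. Let $f:M\to S^3$ be a smooth
map which is odd, meaning that $f(jm)=-f(m)$. Then every regular value of
$f$ has an even number of preimages.
\end{lemma}

\Proof The quotient $Y=P/\Pin=M/j$ is a closed 3--manifold. The vector
bundle $(P\times\HH)/\Pin$ over $Y$ has real rank 4, so a generic section
has no zeros. Such a section is a map $\psi:P\to\HH\setminus\{0\}$ with
$\psi(\gamma p)=\gamma\psi(p)$ for $\gamma\in\Pin$. Now
$\bar\gamma i\gamma$ equals $i$ for $\gamma\in S^1$ and $-i$ for
$\gamma\in jS^1$. Therefore $\bar\psi\,i\,\psi$ descends to a nowhere
vanishing odd map $M\to\mathrm{Im}\,\HH=\R^3$.

Odd maps $M\to\R^3$ are the sections of the rank 3 bundle
$$(M\times\R^3)/\big((m,w)\sim(jm,-w)\big)\longrightarrow Y.$$
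All sections transverse to zero have the same number of zeros modulo 2,
and we have just found one with no zeros.

Let $v$ be a regular value of $f$. Since $f$ is odd, $-v$ is a regular
value as well. The composition of $f$ with the orthogonal projection
$\R^4\to v^\perp\cong\R^3$ is thus a section transverse to zero. Its zero
set is $f^{-1}\{v,-v\}/j$, which is in bijection with $f^{-1}(v)$. \QED

\subsection{Proof of Theorem \ref{even}}

{\it The symmetry.} As $L$ is trivial, $\xi$ is induced by a spin
structure. Connections on $L$ are then imaginary 1--forms, and $S^\pm$
carry an antilinear isometry $j$, with $j^2=-1$, which commutes with the
spin connection and with Clifford multiplication by real forms. Hence
$D_{-A}(j\Phi)=jD_A\Phi$. Also $q(j\Phi)=-q(\Phi)$, because $j\Phi$ is
pointwise orthogonal to $\Phi$ and has the same length. So
$$j(A,\Phi)=(-A,j\Phi)$$
takes solutions of (\ref{eq}) for $\eta$ to solutions for $-\eta$. It
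satisfies $ju=\bar uj$ for $u\in\mathcal G$.

\medskip

\noindent{\it A sphere of perturbations.} Let
$\mathcal U\subset\Omega^4$ be the open set of quadruples
$(\eta_1,\dots,\eta_4)$ whose harmonic parts are linearly independent.
It is nonempty because $b_+\geq4$. For $x\in\R^4$ write
$\ell(x)=\sum_kx_k\eta_k$. For fixed $x\in S^3$, the linear map
$(\eta_k)\mapsto\ell(x)$ is onto $\Omega$. By (F1), the equation
$\mu(z)=\ell(x)$ therefore cuts out a submanifold of
$\mathcal Z\times S^3\times\mathcal U$ whose projection to $\mathcal U$
is Fredholm of index 3. By the Sard--Smale theorem \cite{S} this
projection has a regular value, which we fix. Then
$$M=\{(z,x)\in\mathcal Z\times S^3\mid\mu(z)=\ell(x)\}$$
is a smooth 3--manifold, and at each of its points
\begin{equation}\label{trans}
d\mu(T_z\mathcal Z)+\ell(T_xS^3)=\Omega .
\end{equation}
For $x\in S^3$ the harmonic part of $\ell(x)$ is nonzero, while that of
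$F_A^+=d^+A$ is zero. So none of the perturbations $\ell(x)$ has a
reducible solution, and $M$ is compact by (F2).

Let $f:M\to S^3$ be the projection and let $x$ be a regular value of $f$.
At each point of $f^{-1}(x)$ we then have
$\ell(T_xS^3)\subset d\mu(T_z\mathcal Z)$. By (\ref{trans}), $\ell(x)$ is
a regular value of $\mu$, and (F3) gives
\begin{equation}\label{count}
SW(\xi)\equiv\#f^{-1}(x)\pmod2 .
\end{equation}

\medskip

\noindent{\it The action.} Let $\mathcal G_0\subset\mathcal G$ consist of
the maps equal to $1$ at a chosen point of $X$, so that
$\mathcal G=\mathcal G_0\times S^1$. Dividing by $\mathcal G_0$ instead
of $\mathcal G$ in the definition of $M$, we obtain a principal circle
bundle $P\to M$. The constant gauge transformations and the map
$(A,\Phi,x)\mapsto(-A,j\Phi,-x)$ generate an action of $\Pin$ on $P$.
This action is free, since $S^1$ acts freely and every element of $jS^1$
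changes the sign of $x$. The map $f$ is odd, so the right--hand side of
(\ref{count}) is even by Lemma \ref{bu}. \QED

\section{Torus bundles}\label{torus}

Let $\pi:E\to\Sigma_g$ be a smooth $T^2$--bundle. If some loop in the
base reverses the orientation of the fiber, then $[T^2]=-[T^2]=0$ in real
homology, and $E$ is not orientable, hence not symplectic. Theorem
\ref{main} is trivial in that case, so we assume from now on that the
bundle is oriented.

By Earle--Eells \cite{EE}, the inclusion of $T^2\rtimes SL(2,\Z)$ in
$\mathrm{Diff}^+(T^2)$ is a homotopy equivalence. We can therefore cover
$\Sigma_g$ by finitely many open discs $U_\alpha$ and choose
trivializations $\pi^{-1}(U_\alpha)=U_\alpha\times\R^2/\Z^2$ with
transition maps
\begin{equation}\label{affine}
(b,y)\mapsto(b,By+t(b)),
\end{equation}
where $B\in SL(2,\Z)$ is locally constant and $t$ is smooth. In
particular $dy_1\wedge dy_2$ is a well--defined area form on each fiber.
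Let $\{\rho_\alpha\}$ be a partition of unity subordinate to
$\{U_\alpha\}$, regarded also as functions on $E$.

\subsection{Forms and metrics}

The first lemma is the patching argument of Thurston \cite{Th}. It will
serve for both implications of the theorem.

\begin{lemma}\label{forms}
Let $a\in H^2(E,\R)$ and $c=\langle a,[T^2]\rangle$. Then $a$ is
represented by a closed form which restricts to $c\,dy_1\wedge dy_2$ on
every fiber.
\end{lemma}

\Proof Take any representative $\beta_0$. On $U_\alpha\times T^2$ the
closed form $\beta_0-c\,dy_1\wedge dy_2$ has zero integral over the
fiber, so it equals $d\lambda_\alpha$ for some 1--form $\lambda_\alpha$.
Since each $\rho_\alpha$ is constant on fibers,
$\beta_0-d\sum_\alpha\rho_\alpha\lambda_\alpha$ has the required
restrictions. \QED

\begin{lemma}\label{collapse}
There are metrics $h_\ep$ on $E$, for $0<\ep\leq1$, such that:
\begin{enumerate}
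\item[\rm(a)] the curvature of $h_\ep$ is bounded independently of $\ep$;
\item[\rm(b)] $\mathrm{vol}(E,h_\ep)=\ep^2\,\mathrm{vol}(E,h_1)$;
\item[\rm(c)] if a 2--form $\beta$ restricts to zero on every fiber, then
its $L^2$--norms satisfy $\|\beta\|_{h_\ep}\leq\|\beta\|_{h_1}$.
\end{enumerate}
\end{lemma}

\Proof On each $U_\alpha\times T^2$ take the product of a metric on
$U_\alpha$ with $dy_1^2+dy_2^2$, and glue these by the $\rho_\alpha$ to a
metric $h_1$. The derivative of (\ref{affine}) does not depend on $y$, so
neither do the coefficients of $h_1$ in any of our trivializations.
Define $h_\ep$ by multiplying $h_1$ by $\ep^2$ on the tangent planes of
the fibers, leaving their orthogonal complements unchanged. Over
$U_\alpha$,
$$h_\ep=k+\ep^2Q(dy+\theta),$$
where $k$ is a metric on $U_\alpha$, $Q$ is a positive definite quadratic
form on $\R^2$ depending on $b\in U_\alpha$, and $\theta$ is an
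$\R^2$--valued 1--form on $U_\alpha$.

In the local coordinates $(b,y')$ with $y'=\ep y$, this metric reads
$k+Q(dy'+\ep\theta)$. These are metrics on $U_\alpha\times\R^2$ which are
invariant under translation in $y'$ and depend smoothly on $\ep$ in the
{\it closed} interval $[0,1]$. Their curvature is thus uniformly bounded
over the support of $\rho_\alpha$. These supports cover the base, which
proves (a).

Choose a local $h_1$--orthonormal coframe $e^1,\dots,e^4$ in which
$e^1,e^2$ vanish on the fibers. Then $e^1,e^2,\ep e^3,\ep e^4$ is
$h_\ep$--orthonormal. The volume form is multiplied by $\ep^2$, which
gives (b). A form $\beta$ as in (c) has no $e^3\wedge e^4$ term, so
$|\beta|_{h_\ep}^2\leq\ep^{-2}|\beta|_{h_1}^2$ pointwise. Integrating
gives (c). \QED

By (a) and (b), the Chern--Weil integrals for $\chi(E)$ and $\sigma(E)$
tend to zero with $\ep$, so $\chi(E)=\sigma(E)=0$. Every connected finite
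cover $X$ of $E$ then has $\chi(X)=\sigma(X)=0$ too. For either
orientation this gives $2-2b_1(X)+2b_+(X)=0$, that is,
\begin{equation}\label{betti}
b_+(X)=b_1(X)-1 .
\end{equation}
Note also that $b_1(E)\geq2g$, because the fibers are connected and so
$\pi_1(E)$ maps onto $\pi_1(\Sigma_g)$.

\subsection{The canonical class}

\begin{prop}\label{torsion}
Let $g>1$ and $[T^2]=0$ in $H_2(E,\R)$. If $\omega$ is a symplectic form
on $E$, with canonical bundle $K$, then $c_1(K)$ is a torsion class.
\end{prop}

\Proof Orient $E$ by $\omega$. By (\ref{betti}), $b_+(E)\geq2g-1>1$, so
$SW(\xi_\omega)$ is odd by Theorem \ref{taubes}. Moreover
$c_1(K)^2=2\chi+3\sigma=0$, so Lemma \ref{estimate} applies to
$\xi_\omega$.

Let $a\in H^2(E,\R)$. Since $[T^2]=0$, Lemma \ref{forms} represents $a$
by a closed form $\beta$ which restricts to zero on every fiber. By
Lemma \ref{collapse}, the scalar curvature of $h_\ep$ has $L^2$--norm
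$O(\ep)$, and the $L^2$--norm of $\beta$ is bounded. Lemma
\ref{estimate} gives $|c_1(K)\cdot a|=O(\ep)$, hence $c_1(K)\cdot a=0$.
As $a$ is arbitrary, $c_1(K)$ vanishes in real cohomology by Poincar\'e
duality. \QED

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\pi:E\to\Sigma_g$ be a smooth $T^2$--bundle over a closed oriented
surface of genus $g>1$. Then $E$ admits a symplectic form if and only if
$[T^2]\neq0$ in $H_2(E,\R)$.
\end{theorem}

\Proof If $[T^2]\neq0$, we follow Thurston. Lemma \ref{forms} gives a
closed form $\beta$ which is an area form on every fiber. Let $\nu$ be an
area form on $\Sigma_g$. Then $\beta\wedge\pi^*\nu$ is a volume form, so
$$(\beta+r\pi^*\nu)^2=\beta^2+2r\,\beta\wedge\pi^*\nu$$
has no zeros for large $r$, and $\beta+r\pi^*\nu$ is symplectic.

Conversely, suppose that $E$ is symplectic and $[T^2]=0$. Pull the bundle
back to a connected double cover of $\Sigma_g$, which has genus
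$2g-1\geq3$. This gives a connected double cover $E'$ of $E$ with
$b_1(E')\geq6$. Let $K'$ be the pullback of $K$ to $E'$. By Proposition
\ref{torsion}, some power $(K')^{\otimes n}$ with $n\geq1$ has a nowhere
vanishing section $\tau$. The set
$$\{v\in K'\mid v^{\otimes n}=\tau\}$$
is an $n$--sheeted cover of $E'$, over which $K'$ has a tautological
nowhere vanishing section. Let $X$ be a component of this cover, with the
pulled back symplectic form.

The canonical bundle of $X$ is trivial. Real cohomology injects under
finite covers, so $b_1(X)\geq6$, and $b_+(X)\geq5$ by (\ref{betti}). The
invariant of the canonical $Spin^c$--structure of $X$ is therefore even
by Theorem \ref{even}. This contradicts Theorem \ref{taubes}. \QED

The results of \cite{E} and \cite{W} on principal bundles follow at once.

\begin{cor}
The total space of a nontrivial principal $T^2$--bundle over $\Sigma_g$,
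$g>1$, is not symplectic.
\end{cor}

\Proof One of the two Chern classes of the bundle is nonzero, and both
pull back to zero on $E$. So the orientation class of $\Sigma_g$ pulls
back to zero in $H^2(E,\R)$. This pullback is Poincar\'e dual to
$[T^2]$. \QED

\begin{rem}{\em
The hypothesis $g>1$ is used only to make $b_+$ large. The bound
$b_+\geq4$ in Theorem \ref{even} is sharp: the torus $T^4$ and the K3
surface are symplectic, with trivial canonical bundle and $b_+=3$.}
\end{rem}

\end{document}
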